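\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmJ}{\mathrm J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bip}{\mathfrak p}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Var}{\mathrm{Var}_{\bip,\cE}}
\newcommand{\Cost}{\Delta_{\bip,\cE}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A direct proof of the vanishing-viscosity limit]
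{A direct proof of the vanishing-viscosity limit\\ for rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielke, Rossi and Savar\'e proved that viscous regularizations of a
finite-dimensional rate-independent system converge, along subsequences, to
$\BV$ solutions. They proved the same for the viscous incremental scheme, when
the time step is small compared with the viscosity.

We give one short proof of both results under the original hypotheses. The
energy lost by the limit curve is a monotone function of time. We compute its
jumps by inserting the approximating trajectories into the minimum problem for
the jump cost, and its diffuse part by expanding the energy to first order.
The proof needs no time rescaling, no weak lower semicontinuity theorem, and no
construction of optimal transitions.
\end{abstract}

\maketitle

\section{Introduction}

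Dry friction, plasticity and many other hysteretic phenomena are modeled by
evolutions that respond to the path of the loading, regardless of its speed;
see \cite{Mielke05,MR15}. In a finite-dimensional space $X$ the basic model is
\begin{equation}\label{DN0}\tag{DN$_0$}
 \partial\Psi_0(\dot u(t))+\rmD\cE_t(u(t))\ni0,\qquad t\in(0,T),
\end{equation}
with a smooth energy $\cE$ and a convex, positively $1$-homogeneous dissipation
potential $\Psi_0$. If $\cE_t$ is not convex, solutions may be forced to jump,
and a further criterion has to decide which jumps are admissible.

\head{Viscous approximations and $\BV$ solutions.}
One such criterion is to replace $\Psi_0$ by a superlinear potential
$\Psi_\eps(v)=\eps^{-1}\Psi(\eps v)$ and to let $\eps\downarrow0$. Building on
\cite{EM06,MRS09}, Mielke, Rossi and Savar\'e \cite{MRS} showed that the limits
are \emph{$\BV$ solutions}, later also called Balanced Viscosity solutions.
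These curves are locally stable and satisfy an exact energy balance. In that
balance continuous motion is charged by $\Psi_0$, while a jump at time $t$ is
charged by a Finsler distance built from $\cE_t$ and the \emph{contact potential}
\[
 \bip(v,w)=\inf_{\eps>0}\big(\Psi_\eps(v)+\Psi_\eps^*(w)\big).
\]
The main results of \cite{MRS}, Theorems 4.10 and 4.11 there, establish this
for the time-continuous and for the time-discrete approximation. They are
Theorems \ref{thm:viscous} and \ref{thm:discrete} below. Our contribution is
their proof.

\head{Earlier proofs.}
The proof in \cite{MRS} rescales time by an energy arclength, following
\cite{EM06}. It passes to the limit by a $\Gamma$-convergence result for
space-time potentials and Ioffe's lower semicontinuity theorem. It then returns
to the original time through a reparametrization and an integral representation
of a space-time total variation \cite[Sec.~6]{MRS}. This yields one energy
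inequality, and the opposite one is a separate result \cite[Prop.~4.2]{MRS}.
In \cite{MRS12} the global rescaling is replaced by weak limits of dissipation
measures, together with a blow-up at each jump that produces an optimal
transition. That method is adapted to Banach spaces in \cite{MRS16}. More
general families of potentials in finite dimensions are treated by variational
convergence in \cite{BR}.

The closest precedent for our treatment of jumps is due to Minh \cite{Minh}, who
studies a different scheme, based on minimization in small balls, and compares
the discrete path directly with the jump cost at frozen time. There the contact
potential has the explicit form
$\Psi_0(v)+\|v\|\,\mathrm{dist}_*(w,\partial\Psi_0(0))$, the limit is taken in
two stages, and the opposite inequality is again \cite[Prop.~4.2]{MRS}. The
viscous problems of \cite{MRS} are not covered.

\head{The present argument.}
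Let $u$ be a pointwise limit of approximate solutions $u_k$. Since $\cE$ is
smooth, the dissipation of $u_k$ on $[0,t]$ converges to the explicit quantity
\[
 Q(t)=\cE_0(u(0))-\cE_t(u(t))+\int_0^t\partial_t\cE_s(u(s))\dd s .
\]
It is therefore enough to compute the derivative of the monotone function $Q$.
Near a jump time $t$, the curve $u_k$ is itself a competitor for the jump cost,
and freezing the time at $t$ changes its cost by at most a factor close to $1$.
This identifies the jumps of $Q$. At a continuity point, Jensen's inequality and
local stability bound the increments of $Q$ from below and from above by
$\Psi_0$ of the increments of $u$, up to a negligible error. This identifies the
diffuse part. The energy balance thus comes out directly as an equality. The
argument tolerates a uniformly small error in the force, so it also covers the
discrete scheme.

The splitting into jump and diffuse parts is as in \cite{MRS12,MRS16}, and the
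frozen-time comparison is the idea of \cite{Minh}. Lemma \ref{le:p} makes that
comparison available for every $\Psi$ allowed in \cite{MRS}. Our expansion at
continuity points is the usual one behind Vol'pert's chain rule
\cite[Thm.~3.96]{AFP}, and the a priori bounds are the standard ones
\cite{Mielke05,MRS}. No result of \cite{MRS} is used. Beyond elementary convex
analysis and integration, we need only Helly's theorem and the differentiation
of measures on the line.

\head{Scope.}
The proof relies on the uniform continuity of $\rmD\cE$ on bounded sets and on
the coercivity of $\Psi_0$, both of which hold in the setting of \cite{MRS}. It
does not replace the methods of \cite{MRS12,MRS16} for nonsmooth energies in
infinite dimensions.

\subsection*{Plan of the paper}
Section \ref{s:2} fixes the assumptions and the two approximations. Section
\ref{s:3} concerns the contact potential and the jump cost. In Section \ref{s:4}
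we recall the notion of $\BV$ solution and reduce both theorems to one
compactness statement, which is proved in Section \ref{s:5}.

\section{Rate-independent systems and their viscous regularizations}\label{s:2}

\subsection{Dissipation and energy}
The assumptions are those of \cite[Secs.~2.1, 2.3]{MRS}. Let $T>0$ and let
$(X,\|\cdot\|)$ be a finite-dimensional normed space with dual
$(X^*,\|\cdot\|_*)$. The potential $\Psi_0:X\to[0,+\infty)$ is convex,
positively $1$-homogeneous, and positive away from $0$. We set
\[
 K^*:=\partial\Psi_0(0)=\{w\in X^*:\ \la w,v\ra\le\Psi_0(v)\text{ for all }v\in X\}.
\]
The energy $\cE\in\mathrm C^1([0,T]\times X)$ satisfies $\cE\ge-C$ and
$|\partial_t\cE|\le C(1+\cE^+)$ for some $C>0$. Multiplying the norm by a constant
and adding $C+1$ to $\cE$ changes none of the problems or solution concepts
below. We may thus assume
\begin{equation}\label{normal}
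 \|v\|\le\Psi_0(v),\qquad \cE\ge1,\qquad |\partial_t\cE|\le C\cE .
\end{equation}
In particular,
\begin{equation}\label{gronwall}
 \cE_t(x)\le \mathrm e^{C(t-s)}\cE_s(x)\qquad\text{for }s\le t,\ x\in X.
\end{equation}
We write $F(t,x):=-\rmD\cE_t(x)$ for the force.

\subsection{Viscous approximations}
Let $\Psi:X\to[0,+\infty)$ be convex, with $\Psi(0)=0$ and
$\Psi(v)/\|v\|\to+\infty$ as $\|v\|\to\infty$, and suppose that
\[
 \Psi_\eps(v):=\eps^{-1}\Psi(\eps v)\ \longrightarrow\ \Psi_0(v)
 \qquad\text{as }\eps\downarrow0,\text{ for every }v\in X.
\]
By convexity $\Psi_\eps$ is nondecreasing in $\eps$, so $\Psi_\eps\ge\Psi_0$.
The conjugate $\Psi^*$ is nonnegative, convex and finite, hence continuous, and
$\Psi_\eps^*=\eps^{-1}\Psi^*$. If $\Psi^*(w)=0$, then
$\la w,\cdot\ra\le\Psi_\eps$ for every $\eps$. Hence
\begin{equation}\label{zero}
 \Psi^*(w)=0\quad\Longrightarrow\quad w\in K^*.
\end{equation}
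Fenchel's identity and \eqref{normal} give
\begin{equation}\label{fenchel}
 w\in\partial\Psi_\eps(v)\quad\Longrightarrow\quad
 \la w,v\ra=\Psi_\eps(v)+\eps^{-1}\Psi^*(w)\ge\Psi_0(v)\ge\|v\|.
\end{equation}

The viscous equation, for $u\in\AC([0,T];X)$, is
\begin{equation}\label{DNeps}\tag{DN$_\eps$}
 \partial\Psi_\eps(\dot u(t))+\rmD\cE_t(u(t))\ni0\qquad\text{for a.a.\ }t\in(0,T).
\end{equation}
For a time step $\tau>0$, let $t_n:=n\tau$ and let $N$ satisfy
$t_{N-1}<T\le t_N$. Starting from $U^0\in X$, the viscous incremental scheme is
\begin{equation}\label{IP}\tag{IP$_\eps$}
 U^n\in\operatorname*{Argmin}_{U\in X}
 \Big\{\tau\Psi_\eps\Big(\frac{U-U^{n-1}}\tau\Big)+\cE_{t_n}(U)\Big\},
 \qquad n=1,\dots,N.
\end{equation}
Minimizers exist, since the functional is continuous and coercive. We put
$\overline U(0):=U^0$ and $\overline U(t):=U^n$ for $t\in(t_{n-1},t_n]$.

If $t_N>T$, the last step needs $\cE$ slightly beyond $T$. Any continuation of
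$\cE$ to a fixed larger interval will do, provided it is nonnegative, satisfies
\eqref{gronwall}, and has continuous $\rmD\cE$. One may take $\cE_t:=\cE_T$ for
$t>T$, or any extension that satisfies the standing assumptions.

\subsection{$\BV$ functions}\label{ss:BV}
Curves $u\in\BV([0,T];X)$ are defined at every point. They have one-sided limits
$u(t_\pm)$, and their set $\rmJ_u\subset[0,T]$ of discontinuity points is at most
countable. The distributional derivative $u'$ is a finite vector measure on
$(0,T)$ with $u'((a,b))=u(b_-)-u(a_+)$. Its diffuse part $u'_\co$ is its
restriction to $(0,T)\setminus\rmJ_u$. We set
\[
 \int_a^b\mathrm d\Psi_0(u'_\co):=\int_{(a,b)}\Psi_0\Big(\frac{\mathrm du'_\co}{\mathrm d\mu}\Big)\dd\mu ,
\]
where $\mu$ is a finite positive measure with $u'_\co\ll\mu$. By homogeneity the
choice of $\mu$ is irrelevant. We shall use two classical theorems.

\smallskip\noindent
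\emph{Helly's theorem} \cite[Ch.~VIII]{Natanson}. A uniformly bounded sequence of
maps $[0,T]\to X$ with uniformly bounded variation has a subsequence converging
at every point to a map in $\BV([0,T];X)$.

\smallskip\noindent
\emph{Differentiation of measures} \cite[Thm.~2.22]{AFP}. If $\mu$ is a finite
positive Borel measure on $(0,T)$ and $f\in L^1(\mu;\R^d)$, then for
$\mu$-a.a.\ $t$ the $\mu$-average of $f$ over $(t-h,t+h)$ tends to $f(t)$ as
$h\downarrow0$.

\section{The contact potential and the Finsler cost}\label{s:3}

\subsection{The contact potential}
For $v\in X$ and $w\in X^*$ let
\[
 \bip(v,w):=\inf_{\eps>0}\big(\Psi_\eps(v)+\eps^{-1}\Psi^*(w)\big)\ge0 .
\]
As an infimum of continuous functions, $\bip$ is Borel. We have $\bip(0,w)=0$,
and replacing $\eps$ by $\alpha\eps$ shows that
$\bip(\alpha v,w)=\alpha\bip(v,w)$ for $\alpha>0$. By Fenchel's inequality and
\eqref{fenchel},
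\begin{equation}\label{contact}
 \bip(v,w)\ge\la w,v\ra,\qquad
 \text{with equality if $w\in\partial\Psi_\eps(v)$ for some $\eps>0$.}
\end{equation}
In general $\bip(v,\cdot)$ is neither convex nor Lipschitz, as the example in
\cite[Sec.~3.2]{MRS} shows. Its continuity is obtained in \cite{MRS} within a
detailed study of $\bip$. The form we need has a direct proof.

\begin{lemma}[Perturbation of the force]\label{le:p}
Let $W\subset X^*$ be bounded.
\begin{enumerate}[\rm(1)]
\item There is $L>0$ such that $\bip(v,w)\le L\|v\|$ for all $v\in X$, $w\in W$.
\item For every $\delta>0$ there is $\eta>0$ such that
\[
 \bip(v,z)\le\bip(v,w)+\delta\|v\|\qquad
 \text{for all $v\in X$ and all $w,z\in W$ with }\|z-w\|_*\le\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|v\|=1$. For (1), take $\eps=1$ in the definition
of $\bip$.

For (2), Dini's theorem gives $\lambda>0$ with $\Psi_\lambda\le\Psi_0+\delta/2$
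on the unit sphere. Choose $\eta$ such that
$\Psi^*(z)\le\Psi^*(w)+\lambda\delta/2$ for $w,z$ as in the statement. Given
$\eps>0$, put $\sigma:=\max\{\eps,\lambda\}$. Since $\Psi_0\le\Psi_\eps$, we have
$\Psi_\sigma(v)\le\Psi_\eps(v)+\delta/2$ in both cases $\sigma=\eps$ and
$\sigma=\lambda$. Thus
\[
 \bip(v,z)\le\Psi_\sigma(v)+\frac{\Psi^*(w)+\lambda\delta/2}{\sigma}
 \le\Psi_\eps(v)+\frac{\Psi^*(w)}\eps+\delta .
\]
Take the infimum over $\eps$.
\end{proof}

\subsection{The jump cost and the induced variation}
The following is \cite[Defs.~3.2, 3.4]{MRS}, with the jump terms regrouped.

\begin{definition}[Finsler cost and variation]
For $t\in[0,T]$ and $x,y\in X$,
\[
 \Cost(t;x,y):=\inf\Big\{\int_{r_0}^{r_1}\bip\big(\dot\vartheta(r),F(t,\vartheta(r))\big)\dd r:\
 \vartheta\in\AC([r_0,r_1];X),\ \vartheta(r_0)=x,\ \vartheta(r_1)=y\Big\},
\]
the interval $[r_0,r_1]$ being arbitrary. For $u\in\BV([0,T];X)$ and
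$[a,b]\subset[0,T]$,
\begin{equation}\label{var}
\begin{aligned}
 \Var(u;[a,b]):=\int_a^b\mathrm d\Psi_0(u'_\co)
 &+\sum_{s\in\rmJ_u\cap(a,b]}\Cost(s;u(s_-),u(s))\\
 &+\sum_{s\in\rmJ_u\cap[a,b)}\Cost(s;u(s),u(s_+)).
\end{aligned}
\end{equation}
\end{definition}

Integrating the inequality in \eqref{contact} along any competitor $\vartheta$ gives
\begin{equation}\label{lower}
 \Cost(t;x,y)\ge\cE_t(x)-\cE_t(y).
\end{equation}

\section{$\BV$ solutions and the viscous limit}\label{s:4}

\subsection{$\BV$ solutions}
\begin{definition}[{\cite[Def.~4.1]{MRS}}]
A curve $u\in\BV([0,T];X)$ is a \emph{$\BV$ solution} of $(X,\cE,\bip)$ if
\begin{gather}
 -\rmD\cE_t(u(t))\in K^*\qquad\text{for all }t\in[0,T]\setminus\rmJ_u,
 \label{Sloc}\tag{S$_{\mathrm{loc}}$}\\
 \Var(u;[0,t])+\cE_t(u(t))=\cE_0(u(0))+\int_0^t\partial_t\cE_s(u(s))\dd s
 \qquad\text{for all }t\in[0,T].
 \label{E}\tag{E$_{\bip,\cE}$}
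\end{gather}
\end{definition}

\subsection{Viscous limit}
Both approximations fall under the next statement, which we prove in
Section~\ref{s:5}.

\begin{proposition}[Limits of approximate solutions]\label{prop:main}
Let $\eps_k\downarrow0$, let $u_k\in\AC([0,T];X)$, and let $w_k:(0,T)\to X^*$ be
bounded Borel maps such that
\begin{gather}
 w_k(t)\in\partial\Psi_{\eps_k}(\dot u_k(t))\quad\text{for a.a.\ }t\in(0,T),
 \label{A1}\tag{A1}\\
 \sup_k\Big(\|u_k(0)\|+\int_0^T\|\dot u_k\|\dd t\Big)<+\infty,
 \label{A2}\tag{A2}\\
 \rho_k:=\sup_{0<t<T}\|w_k(t)-F(t,u_k(t))\|_*\longrightarrow0 .
 \label{A3}\tag{A3}
\end{gather}
Then a subsequence of $(u_k)$ converges at every $t\in[0,T]$ to a $\BV$ solution
of $(X,\cE,\bip)$.
\end{proposition}

\begin{theorem}[The time-continuous limit]\label{thm:viscous}
Let $\eps_k\downarrow0$ and let $u_k\in\AC([0,T];X)$ solve \eqref{DNeps} with
$\eps=\eps_k$ and $u_k(0)\to u_0$. Then a subsequence of $(u_k)$ converges at
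every $t\in[0,T]$ to a $\BV$ solution $u$ of $(X,\cE,\bip)$ with $u(0)=u_0$.
\end{theorem}

\begin{proof}
With $w_k(t):=F(t,u_k(t))$, conditions \eqref{A1} and \eqref{A3} hold. By
\eqref{normal} and \eqref{fenchel},
\[
 \frac{\mathrm d}{\mathrm dt}\Big(\mathrm e^{-Ct}\cE_t(u_k(t))\Big)
 \le-\mathrm e^{-Ct}\la w_k(t),\dot u_k(t)\ra\le-\mathrm e^{-Ct}\|\dot u_k(t)\|
 \qquad\text{for a.a.\ }t.
\]
Hence $\int_0^T\|\dot u_k\|\dd t\le\mathrm e^{CT}\cE_0(u_k(0))$, which gives
\eqref{A2}. Apply Proposition \ref{prop:main}.
\end{proof}

\begin{theorem}[The time-discrete limit]\label{thm:discrete}
Let $\eps_k,\tau_k\downarrow0$ with $\eps_k/\tau_k\to+\infty$. Let
$\overline U_k$ be the piecewise constant interpolant of a solution of \eqref{IP}
with $\eps=\eps_k$, $\tau=\tau_k$ and $U^0_k\to u_0$. Then a subsequence of
$(\overline U_k)$ converges at every $t\in[0,T]$ to a $\BV$ solution $u$ of
$(X,\cE,\bip)$ with $u(0)=u_0$.
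\end{theorem}

\begin{proof}
We omit the index $k$ where possible. Put $V^n:=U^n-U^{n-1}$ and
$\lambda:=\eps/\tau$, so that $\tau\Psi_\eps(V^n/\tau)=\Psi_\lambda(V^n)$.
Testing \eqref{IP} with $U^{n-1}$ and using \eqref{gronwall}, we get
\[
 \Psi_\lambda(V^n)+\cE_{t_n}(U^n)\le\mathrm e^{C\tau}\cE_{t_{n-1}}(U^{n-1}).
\]
Multiplying by $\mathrm e^{-Ct_n}$ and summing gives
\begin{equation}\label{discrete}
 \sum_{n=1}^N\|V^n\|\le\sum_{n=1}^N\Psi_\lambda(V^n)\le\mathrm e^{Ct_N}\cE_0(U^0)\le M,
\end{equation}
with $M$ independent of $k$. If $\|V^n\|\ge r>0$ for some $n$, then
\[
 M\ge\Psi_\lambda(V^n)\ge r\inf\{\Psi(v)/\|v\|:\ \|v\|\ge\lambda r\}.
\]
For fixed $r$ this fails when $k$ is large, because $\lambda\to+\infty$ and
$\Psi$ is superlinear. Hence $\max_n\|V^n\|\to0$.

Let $u_k$ be the piecewise affine interpolant of $(U^n)$, restricted to $[0,T]$,
and set $w_k:=F(t_n,U^n)$ on $(t_{n-1},t_n]$. The optimality condition for
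\eqref{IP}, whose functional is the sum of a convex and a differentiable term, is
$F(t_n,U^n)\in\partial\Psi_\eps(V^n/\tau)$. This is \eqref{A1}, and
\eqref{discrete} gives \eqref{A2}. For $t\in(t_{n-1},t_n]$ we have
$|t-t_n|\le\tau$ and $\|u_k(t)-U^n\|\le\|V^n\|$. So $u_k-\overline U_k\to0$
uniformly, and \eqref{A3} follows from the uniform continuity of $F$ on bounded
sets. Apply Proposition \ref{prop:main}.
\end{proof}

\section{The passage to the limit}\label{s:5}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{A2}, all the $u_k$ take values in one closed ball $B\subset X$. By
Helly's theorem we may assume that $u_k(t)\to u(t)$ for every $t$, with
$u\in\BV([0,T];X)$. Set
\[
 w(t):=F(t,u(t)),\qquad
 Q(t):=\cE_0(u(0))-\cE_t(u(t))+\int_0^t\partial_t\cE_s(u(s))\dd s .
\]
We have to prove \eqref{Sloc} and the identity $Q(t)=\Var(u;[0,t])$.

\head{Step 1: limit dissipation and local stability.}
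For $0\le a\le b\le T$, the chain rule for absolutely continuous curves gives
\[
 \int_a^b\la F(s,u_k),\dot u_k\ra\dd s
 =\cE_a(u_k(a))-\cE_b(u_k(b))+\int_a^b\partial_t\cE_s(u_k(s))\dd s .
\]
The right-hand side tends to $Q(b)-Q(a)$ by dominated convergence. Replacing
$F(s,u_k)$ by $w_k$ changes the left-hand side by at most
$\rho_k\int_0^T\|\dot u_k\|\dd s\to0$. Therefore
\begin{equation}\label{limit}
 Q(b)-Q(a)=\lim_{k\to\infty}\int_a^b\la w_k,\dot u_k\ra\dd s .
\end{equation}
By \eqref{A1}, \eqref{fenchel} and Jensen's inequality, the last integral is at
least $\Psi_0(u_k(b)-u_k(a))$. Hence
\begin{equation}\label{jensen}
 \Psi_0(u(b)-u(a))\le Q(b)-Q(a).
\end{equation}
In particular $Q$ is nondecreasing. By its definition, $Q$ is continuous at every
$t\notin\rmJ_u$.

Again by \eqref{fenchel},
$\int_0^T\Psi^*(w_k)\dd s\le\eps_k\int_0^T\la w_k,\dot u_k\ra\dd s\to0$. Since
$w_k\to w$ pointwise, Fatou's lemma shows that $\Psi^*(w)=0$ almost everywhere,
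and thus at every continuity point of $w$. By \eqref{zero}, this proves
\eqref{Sloc}.

\head{Step 2: the jumps of $Q$.}
Fix $t\in\rmJ_u$ and $\delta>0$. Let $L$ and $\eta$ be given by Lemma \ref{le:p}
for a bounded set $W$ containing $F([0,T]\times B)$ and all values of the $w_k$.
By \eqref{A3} and the uniform continuity of $F$ on $[0,T]\times B$, there is
$h>0$ such that
\[
 \|F(t,u_k(s))-w_k(s)\|_*\le\eta\qquad
 \text{for all large $k$ and all $s\in(0,T)$ with }|s-t|\le h .
\]
For these $k$ and almost all these $s$, Lemma \ref{le:p}(2), \eqref{contact} and
\eqref{fenchel} yield
\begin{equation}\label{freeze}
 \bip\big(\dot u_k,F(t,u_k)\big)\le\bip(\dot u_k,w_k)+\delta\|\dot u_k\|
 \le(1+\delta)\la w_k,\dot u_k\ra .
\end{equation}
Let $x,y\in B$ and $[a,b]\subset[t-h,t+h]\cap[0,T]$. Join $x$ to $y$ by the
segment from $x$ to $u_k(a)$, then the curve $u_k|_{[a,b]}$, then the segment from
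$u_k(b)$ to $y$. This path is a competitor for $\Cost(t;x,y)$. We estimate its
cost by Lemma \ref{le:p}(1) on the segments, which lie in $B$, and by
\eqref{freeze} in between. Letting $k\to\infty$ and using \eqref{limit}, we obtain
\[
 \Cost(t;x,y)\le L\|u(a)-x\|+(1+\delta)\big(Q(b)-Q(a)\big)+L\|y-u(b)\| .
\]
If $t>0$, take $x=u(t_-)$, $y=u(t)$, $b=t$, and let first $a\uparrow t$ and then
$\delta\downarrow0$. With the definition of $Q$ and \eqref{lower}, this gives
\[
 \Cost(t;u(t_-),u(t))\le Q(t)-Q(t_-)=\cE_t(u(t_-))-\cE_t(u(t))
 \le\Cost(t;u(t_-),u(t)).
\]
If $t<T$, argue in the same way with $x=u(t)$, $y=u(t_+)$, $a=t$ and
$b\downarrow t$. Thus, for $t>0$ and $t<T$ respectively,
\begin{equation}\label{jumps}
 Q(t)-Q(t_-)=\Cost(t;u(t_-),u(t)),\qquad Q(t_+)-Q(t)=\Cost(t;u(t),u(t_+)).
\end{equation}

\head{Step 3: the diffuse part of $Q'$.}
On $(0,T)$ let $\mu:=\mathscr L^1+|u'|+Q'$, and write $u'=f\mu$ and $Q'=g\mu$.
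Fix $t\in(0,T)\setminus\rmJ_u$ at which the differentiation theorem of Section
\ref{ss:BV} holds for $f$ and $g$. Let the intervals $I=(a,b)=(t-h,t+h)$ shrink to
$t$, with $a,b\notin\rmJ_u$. Then
\[
 \frac{u(b)-u(a)}{\mu(I)}\to f(t),\qquad \frac{Q(b)-Q(a)}{\mu(I)}\to g(t),
 \qquad b-a+\|u(b)-u(a)\|\le\mu(I).
\]
Since $\cE$ is $\mathrm C^1$ and $u$ is continuous at $t$, the mean value theorem on
the segment from $(a,u(a))$ to $(b,u(b))$ gives
\[
 \cE_b(u(b))-\cE_a(u(a))=(b-a)\,\partial_t\cE_t(u(t))-\la w(t),u(b)-u(a)\ra+o(\mu(I)).
\]
Also $\int_a^b\partial_t\cE_s(u(s))\dd s=(b-a)\,\partial_t\cE_t(u(t))+o(\mu(I))$.
Subtracting,
\[
 Q(b)-Q(a)=\la w(t),u(b)-u(a)\ra+o(\mu(I)).
\]
Divide this identity and \eqref{jensen} by $\mu(I)$ and pass to the limit. As
$w(t)\in K^*$ by Step 1,
\begin{equation}\label{diffuse}
 \Psi_0(f(t))\le g(t)=\la w(t),f(t)\ra\le\Psi_0(f(t)).
\end{equation}
Hence $g=\Psi_0(f)$ holds $\mu$-a.e.\ in $(0,T)\setminus\rmJ_u$.

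\head{Conclusion.}
Since $Q$ is monotone, continuous outside $\rmJ_u$, and $Q(0)=0$, for every $t\in[0,T]$
\[
 Q(t)=\int_{(0,t)\setminus\rmJ_u}g\dd\mu
 +\sum_{s\in\rmJ_u\cap(0,t]}\big(Q(s)-Q(s_-)\big)
 +\sum_{s\in\rmJ_u\cap[0,t)}\big(Q(s_+)-Q(s)\big).
\]
By \eqref{diffuse} and \eqref{jumps}, these are the three terms of \eqref{var} for
the interval $[0,t]$. So $Q(t)=\Var(u;[0,t])$, which is \eqref{E}.
\end{proof}

\begin{remark}
The proof gives two further properties of the limit. By \eqref{fenchel} and
\eqref{limit}, the viscous dissipation
$\int_a^b\big(\Psi_{\eps_k}(\dot u_k)+\Psi^*_{\eps_k}(w_k)\big)\dd s$ converges to
$\Var(u;[a,b])$ on every subinterval. Moreover, \eqref{diffuse} and
$w(t)\in K^*$ say that $w(t)\in\partial\Psi_0(f(t))$ for $\mu$-a.a.\
$t\notin\rmJ_u$. This is \eqref{DN0} in the sense of measures, as in
\cite[Thm.~4.3]{MRS}.
\end{remark}

\end{document}
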